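\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{examp}[thm]{Example}

\begin{document}

\title{\Large\bf Electoral Equilibria under Convex Scoring Rules:\\ A Proof by Reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider candidates who compete for points in Hotelling's spatial model when the election is decided by a scoring rule. Cahan, McCabe-Dansted and Slinko \cite{cms} proved that a convex rule can have a nonconvergent Nash equilibrium only if it is a Borda rule truncated so that more than half of its scores are equal. We give a short, self-contained proof of this theorem. Reflecting a candidate's position in each voter's ideal point turns her score into the integral of a step function over a sliding window. The theorem then follows from one inequality, in which a sum of two nonnegative terms is at most zero. The same inequality settles the convergent case.
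\end{abstract}

\section{Introduction}
\label{intro}

In the model of Hotelling \cite{hotelling}, read politically as in Downs \cite{downs}, candidates choose platforms on a line and voters prefer nearer platforms to more distant ones. Whether the candidates can settle into an equilibrium depends on how the ballots are counted. A scoring rule counts them by giving $s_i$ points for an $i$th place. Cox \cite{cox1} determined the scoring rules under which all candidates can share one platform in equilibrium. Equilibria with several platforms were studied for general scoring rules by Cahan, McCabe-Dansted and Slinko \cite{cms}.

Their main theorem concerns convex rules, those for which the gaps between successive scores never widen as one goes down the ballot. It says that such a rule has no equilibrium with several platforms, unless its scores fall in equal steps to their minimum and reach it within the first half of the ballot \cite[Theorem~4.3]{cms}. The proof in \cite{cms} partitions the voters according to how they rank a given candidate. This partition shifts when the candidate moves, and the argument rests on six auxiliary results about slopes, end positions and subrules.

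Here we prove the full theorem (Theorem~\ref{main}) from a single change of variable (Lemma~\ref{window}). Each voter is labelled by the mirror image of the candidate in that voter's ideal point. In this coordinate the points at which the candidate's rank changes stay still, and only the range of integration moves. We test the same two deviations as \cite{cms}, but their combined effect can now be written down at once, with no prior information about the shape of an equilibrium.

Section~\ref{model} fixes the notation and Section~\ref{prelim} makes the change of variable. Section~\ref{convex} contains the theorem and two examples. Section~\ref{literature} compares the argument with earlier work, and Section~\ref{conclusion} adds some final remarks.

\section{The model}
\label{model}

The setting is that of \cite{cms}. A unit mass of voters is spread uniformly over $[0,1]$, and $m\geq 2$ candidates choose a profile of positions $x=(x_1,\ldots,x_m)\in[0,1]^m$. The occupied positions are $x^1<\cdots<x^q$, with $n_j$ candidates at $x^j$. Every voter ranks the candidates by increasing distance, ordering those who share a position by a fair lottery. The finitely many voters equidistant from two occupied positions have measure zero and are ignored.

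A \emph{scoring rule} is a vector $s=(s_1,\ldots,s_m)$ with $s_1\geq\cdots\geq s_m$ and $s_1>s_m$. A voter gives $s_j$ points to the candidate ranked $j$th. The score $v_i(x)$ of candidate $i$ is her expected number of points, integrated over the voters. We write $(t,x_{-i})$ for the profile obtained when she alone moves to $t$.

\begin{defn}
A profile $x$ is a \emph{Nash equilibrium} if $v_i(t,x_{-i})\leq v_i(x)$ for every $i$ and every $t\in[0,1]$. It is \emph{convergent} (a CNE) if $q=1$ and \emph{nonconvergent} (an NCNE) if $q\geq2$.
\end{defn}

\begin{defn}
The rule $s$ is \emph{convex} if $s_1-s_2\geq s_2-s_3\geq\cdots\geq s_{m-1}-s_m$. A vector of scores is \emph{Borda} if it is a strictly decreasing arithmetic progression.
\end{defn}

\section{Preliminaries}
\label{prelim}

Fix a rule $s$ and a profile $x$. Let $a$ be the position of candidate 1, and let $k\geq1$ be the number of candidates at $a$, herself included. For a real number $u\neq a$, let $r=r(u)$ be the number of candidates strictly between $a$ and $u$, and put
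\[
f(u)=\frac{s_{r+1}+\cdots+s_{r+k}}{k},\qquad
\bigl(f_-(u),f_+(u)\bigr)=
\begin{cases}
(s_{r+1},\,s_{r+k}) & \text{if } u<a,\\
(s_{r+k},\,s_{r+1}) & \text{if } u>a.
\end{cases}
\]

\begin{lemma}
\label{window}
Let $t\in[0,1]$, and suppose that the closed interval between $a$ and $t$ contains no occupied position other than $a$. Then $2v_1(t,x_{-1})$ is the integral over the window $[-t,\,2-t]$ of $f_-$, $f$ or $f_+$, according as $t<a$, $t=a$ or $t>a$.
\end{lemma}

\begin{proof}
For a voter at $y$, let $u=2y-t$ be the reflection of $t$ in $y$. A rival is nearer than $t$ to this voter exactly when he lies strictly between $t$ and $u$. Of the rivals not at $a$, precisely $r(u)$ do so, since each of them has $t$ and $a$ on the same side. The $k-1$ rivals at $a$ tie with candidate 1 if $t=a$. Otherwise they are all ahead of her if $a$ separates $t$ from $u$, and all behind her if it does not. Her expected points from this voter are therefore $f_-(u)$, $f(u)$ or $f_+(u)$ in the three cases. As $y$ runs over $[0,1]$, $u$ runs over $[-t,2-t]$, and $du=2\,dy$.
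\end{proof}

\section{Rules with convex scores}
\label{convex}

Part (a) of the following theorem is Theorem~4.3 of \cite{cms}. Part (b), which can also be deduced from Cox's characterisation \cite{cox1}, comes out of the same proof.

\begin{thm}
\label{main}
Let $s$ be a convex scoring rule, and define $n$ by $s_n>s_{n+1}=\cdots=s_m$.
\begin{enumerate}
\item[(a)] If $s$ has an NCNE, then $(s_1,\ldots,s_{n+1})$ is Borda and $n+1\leq\lfloor m/2\rfloor$.
\item[(b)] If $s$ has a CNE, then $s$ is Borda.
\end{enumerate}
\end{thm}

\begin{proof}
Let $x$ be a Nash equilibrium. Reversing $[0,1]$ if necessary, assume that $n_1\leq n_q$ and $x^1<1$; the first condition is automatic when $q=1$, and the second when $q\geq2$. Let candidate 1 be at $a=x^1$, so that $k=n_1$, and put $W=[-a,2-a]$. By Lemma~\ref{window}, $2v_1(x)=\int_W f$.

She cannot gain by moving left, so
\begin{equation}
\label{left}
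\int_W f_-\leq\int_W f.
\end{equation}
For $a>0$ this follows from the lemma on letting $t\uparrow a$. For $a=0$ it holds because $f_-(u)=s_{r+k}\leq f(u)$ for all $u>0$.

Nor can she gain by moving right to $a+\epsilon$, for any small $\epsilon>0$. This move slides the window left by $\epsilon$. The piece added lies to the left of $0$, where $r=0$ and $f_+=s_k$. The piece removed lies to the right of $1$, where $r=m-k$ and $f_+=s_{m-k+1}$. Hence $\int_W f_++\epsilon(s_k-s_{m-k+1})\leq\int_W f$, and adding \eqref{left} gives
\begin{equation}
\label{key}
\int_W(f_-+f_+-2f)\;+\;\epsilon\,(s_k-s_{m-k+1})\;\leq\;0.
\end{equation}

By convexity, the scores $s_{r+1},\ldots,s_{r+k}$ lie on or below the chord from the first to the last. So their mean $f$ is at most the mean $(f_-+f_+)/2$ of the chord, with equality only if they are equally spaced. Since $r=0$ on a subinterval of $W$ just to the right of $a$, the integral in \eqref{key} is nonnegative, and is zero only if $s_1,\ldots,s_k$ are equally spaced.

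(a) If $q\geq2$, then $2k\leq n_1+n_q\leq m$, so $s_k\geq s_{k+1}\geq s_{m-k+1}$. Both terms of \eqref{key} are thus nonnegative, and both must vanish. Hence $s_1,\ldots,s_k$ are equally spaced and $s_k=s_{k+1}$, which by convexity gives $s_k=\cdots=s_m$. As $s_1>s_m$, it follows that $k\geq2$ and $(s_1,\ldots,s_k)$ is Borda. Therefore $n+1=k\leq\lfloor m/2\rfloor$.

(b) If $q=1$, then $k=m$. Letting $\epsilon\to0$ in \eqref{key} shows that the integral vanishes, so $s$ is Borda.
\end{proof}

The two examples below are not needed for the proof. The first, a case of \cite[Example~5.8]{cms}, shows that the bound in (a) is attained.

\begin{examp}
Let $m=2k\geq4$ and $s=(k-1,\ldots,1,0,\ldots,0)$, so that $n+1=m/2$. With $k$ candidates at each of $1/4$ and $3/4$, everyone scores $(k-1)/4$. A candidate who moves to an empty position is ranked first by at most a quarter of the voters. All the others place at least $k-1$ rivals ahead of her and give her nothing. A candidate who joins the other cluster scores $\frac{k}{k+1}\cdot\frac{k-1}{4}$. So the profile is an NCNE.
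\end{examp}

The second shows why both an outward and an inward move appear in the proof.

\begin{examp}
Let $s=(3,1,0,0)$, with two candidates at each of $a$ and $1-a$, where $0<a<1/2$. Everyone scores $1$. If candidate 1 leaves $a$ for $t$, then
\[
v_1(t,x_{-1})=
\begin{cases}
(1+a+3t)/2 & \text{if } t<a,\\
(3-5a+t)/2 & \text{if } a<t<1-a,\\
5/6 & \text{if } t=1-a,\\
3(1+a-t)/2 & \text{if } t>1-a.
\end{cases}
\]
For $a=1/4$ the only profitable moves are to points between the clusters. For $a=2/5$ the only profitable moves are to points outside $[a,1-a]$.
\end{examp}

\section{Related Literature}
\label{literature}

The closest work is \cite{cms}, and we know of no proof of Theorem~\ref{main}(a) by a different route. The result also appears in the journal article of Cahan and Slinko \cite{cs}; our numbering and comparison refer to the preprint only. Three ideas used above are taken from \cite{cms}: to examine the smaller end cluster, to apply convexity to the sum of a leftward and a rightward deviation, and to continue the rightward deviation into the adjacent gap. The observation there that a move changes the lengths of only the two outermost intervals of voters \cite[Proposition~3.1]{cms} is a precursor of Lemma~\ref{window}. The chord estimate is the familiar discrete form of the upper Hermite--Hadamard inequality.

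Our contribution is the reflection formula and the reduction of the theorem to \eqref{key}. These remove the preparatory work of \cite{cms} as follows.
\begin{itemize}
\item Propositions~3.1 and~3.2 of \cite{cms} compute the slope of a candidate's score from moving partitions of the electorate, and a further partition is used to find its one-sided limits. Here slopes and limits are both read off from Lemma~\ref{window}, and no partition is constructed.
\item Lemma~3.3 of \cite{cms} bounds the size of an end cluster from below by a separate deviation argument with two cases. No such bound is needed here, because \eqref{key} holds for every $k$, including $k=1$.
\item Lemma~3.6 of \cite{cms}, which depends on that bound, shows that $0$ and $1$ are unoccupied, so that an outward move is available. We do not use this fact, since \eqref{left} holds pointwise when $a=0$.
\item Propositions~4.1 and~4.2 of \cite{cms} compare the mean of a convex subrule with its end terms, treating even and odd lengths and the case of equality separately. The chord covers all of these together.
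\end{itemize}

For plurality, testing the outermost candidates against moves in both directions goes back at least to Eaton and Lipsey \cite{eatonlipsey}; see also Denzau, Kats and Slutsky \cite{dks}. Cox \cite{cox1} obtains his characterisation of CNE from small moves to either side of the common platform. Later work has taken other directions. Cahan and Slinko \cite{bestworst} characterise the equilibria of rules that combine a positive with a negative vote, while Karpov, Lev and Obraztsova \cite{klo} study several voting rules on the line and the circle with winner-takes-all payoffs.

\section{Conclusion}
\label{conclusion}

The two terms of \eqref{key} account for the two parts of a truncated Borda rule. If the smaller end cluster of an NCNE has $k$ members, the first term forces the scores to be linear down to place $k$, and the second forces them to be constant from there on. In particular, that cluster has exactly $n+1$ members.

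Convexity enters only after \eqref{key} has been derived, so this inequality is a necessary condition for equilibrium under every scoring rule. Uniformity of the voters, on the other hand, is essential to the argument. For another density the integrand in Lemma~\ref{window} would carry a weight depending on $t$, and a move would affect more than the ends of the window.

\end{document}
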